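\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\parikh}[1]{\|#1\|}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{The Reachability Problem for Vector Addition Systems\\ with Irrational Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reachability problem for Vector Addition Systems with States (VASSs) is decidable when transitions add integer vectors to the counters. We consider \emph{real counters}, whose updates are real algebraic numbers. Such a counter ranges over a dense set, and the usual well-quasi-order arguments no longer apply. We prove that reachability is decidable, and Ackermann-complete, for VASSs with one real counter and any number of ordinary counters. With two real counters the answer depends on the arithmetic of the weights. If their weights are taken in real quadratic fields $K_1$ and $K_2$, then reachability is decidable if and only if $K_1\neq K_2$. For instance, counters over $\Z[\sqrt2]$ and $\Z[\sqrt3]$ can be combined, whereas two counters over $\Q(\sqrt2)$ make even control-state reachability undecidable.
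\end{abstract}

\section{Introduction}

A Vector Addition System with States (VASS) is a finite automaton whose transitions add constant vectors to non-negative counters. Its reachability problem was shown decidable by Mayr~\cite{Mayr}, Kosaraju~\cite{Kosaraju} and Lambert~\cite{Lambert}, following Sacerdote and Tenney~\cite{ST}, with a method now called the KLMST decomposition. The problem is Ackermann-complete~\cite{LS,CO,Leroux21}. Decidability has been extended to nested zero tests~\cite{Reinhardt}, to a pushdown stack~\cite{GKM} and to branching runs~\cite{BLS}. In all these models the weights are integers, or equivalently rationals. When the updates of a counter are incommensurable, like $1$ and $\sqrt2$, its values are no longer well-ordered. Geometrically, a run is then a lattice walk in a polyhedron with an irrational facet. This differs from the continuous semantics~\cite{FH,BH}, where transitions are fired fractionally and the problem becomes much easier. Irrational constants are known to make timed automata undecidable~\cite{Miller}, and so is Presburger arithmetic with multiplication by a non-quadratic algebraic irrational~\cite{HNP}. On the other hand, integer programming with algebraic coefficients is decidable~\cite{KP}. For VASSs we know of no earlier result on irrational weights, nor of a published statement of the question.

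\smallskip

In this paper we prove that reachability is decidable and Ackermann-complete for VASSs with one real counter, whatever the algebraic weights of this counter and the number of ordinary counters. The target can be any closed polyhedron with algebraic coefficients. We then classify the systems with two real counters over real quadratic fields: reachability is decidable when the fields are different, and undecidable when they are equal. Both positive results follow from one theorem about groups of weights that we call \emph{tame}. Its proof follows the KLMST scheme, with the ranking function of Leroux and Schmitz~\cite{LS} and an induction due to Rackoff~\cite{Rackoff}. Tameness replaces the finiteness of the set of bounded configurations. Diophantine approximation replaces the iteration of an integer solution of the homogeneous system, which may not exist here.

\smallskip

\emph{Outline of the paper}: Section~\ref{sec:model} defines the model. Section~\ref{sec:tame} introduces tame groups and exhibits two families of them. In Section~\ref{sec:large} we show that, over a tame group, either some counter takes few values along a path or all counters can be made large. Section~\ref{sec:flows} studies flows and integer points of irrational polyhedra. These results are combined into a decision procedure in Section~\ref{sec:dec}. Finally, Section~\ref{sec:undec} proves undecidability for two counters over the same quadratic field.

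\section{Vector Addition Systems with Real Counters}\label{sec:model}

We write $\A$ for the field of real algebraic numbers, represented by minimal polynomials and isolating intervals. Arithmetic, comparisons, linear programming and the computation of $\Q$-linear dependencies over $\A$ take elementary time. The components of a vector $\vec x$ are written $\vec x[i]$, vectors are compared componentwise, and $|\vec x|$ is the maximum norm.

A \emph{system} of dimension $d$ is a tuple $G=(Q,E,\delta)$, where $(Q,E)$ is a finite directed multigraph and $\delta:E\to\A^d$ gives the \emph{weights} of the edges. Elements of $Q$ are \emph{states} and elements of $\{1,\dots,d\}$ are \emph{counters}. A counter $i$ is \emph{ordinary} if $\delta(e)[i]\in\Z$ for all $e\in E$, and \emph{real} otherwise. The \emph{reverse} of $G$ is obtained by reversing the edges and negating the weights.

A \emph{cycle} is a path whose source and target coincide. The \emph{effect} $\delta(\pi)$ of a path $\pi$ is the sum of its weights, and its \emph{Parikh image} $\parikh\pi\in\N^E$ counts the occurrences of each edge. The set of \emph{displacements} of counter $i$ along $\pi$ is
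\[
\Delta_i(\pi)=\{\delta(\pi')[i]\mid \pi'\text{ is a prefix of }\pi\}.
\]
It contains $0$. Given a set $I$ of counters and $\vec x\in\R^d$, the path $\pi$ is \emph{$I$-enabled at $\vec x$} if $\vec x[i]+z\ge0$ for all $i\in I$ and $z\in\Delta_i(\pi)$. We omit $I$ when it contains all the counters.

\begin{definition}
An \emph{instance} consists of a system $G$, two states $p,q$, a non-negative vector $\vec s\in\A^d$, and a polyhedron $P\subseteq\R^d$ given by finitely many non-strict linear inequalities with coefficients in $\A$. A \emph{run} is a path $\pi$ from $p$ to $q$ that is enabled at $\vec s$ and satisfies $\vec s+\delta(\pi)\in P$. The \emph{reachability problem} asks whether a given instance has a run.
\end{definition}

The classical problem is the case where $P$ is a point. \emph{Control-state reachability} is the case $P=\R^d$. The next example shows that one real counter already defines sets that ordinary counters cannot.

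\begin{example}
Take a real counter $x$ and ordinary counters $n,m,n',m'$, all initially zero. Perform the following steps in order, where each loop is iterated any number of times.
\begin{enumerate}
\item Loop: add $\sqrt2$ to $x$, and increment $n$ and $n'$.
\item Loop: subtract $1$ from $x$, and increment $m$ and $m'$.
\item Add $1$ to $x$.
\item Loop: add $2$ to $x$, and decrement $m'$.
\item Loop: subtract $2\sqrt2$ from $x$, and decrement $n'$.
\end{enumerate}
After step 2 we have $x=n\sqrt2-m$. If $n'=m'=0$ at the end, then $x=m+1-n\sqrt2$. So the pairs $(n,m)$ obtained with $n'=m'=0$ are exactly the pairs $(n,\floor{n\sqrt2})$. This infinite set contains no infinite arithmetic progression. In contrast, Leroux~\cite[Sections 4 and 6]{Leroux10} proved that if the reachability set of an ordinary VASS is intersected with a semilinear set and then projected, the result is semi-pseudo-linear. An infinite semi-pseudo-linear set always contains such a progression.
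\end{example}

\begin{remark}
Consider walks on $\Z^m$ that are controlled by a finite automaton and confined to a polyhedron. Each defining inequality gives one counter. The endpoint of the walk is recovered from $2m$ ordinary counters that record the positive and the negative moves. Thus the number of real counters corresponds to the number of irrational facets.
\end{remark}

\section{Tame Groups}\label{sec:tame}

A bounded real counter can take infinitely many values. In this section we introduce a weaker finiteness property, and we prove it for one arbitrary real counter and for two counters over different quadratic fields.

\medskip

Let $I$ be a set of counters and $B\in\N$. A cycle $\gamma$ is \emph{$I$-monotone} if $\delta(\gamma)[i]\ge0$ for all $i\in I$, or $\delta(\gamma)[i]\le0$ for all $i\in I$. A path is \emph{$I$-reduced} if none of its factors is a non-empty $I$-monotone cycle. A path $\pi$ is \emph{$(I,B)$-narrow} if $\Delta_i(\pi)\subseteq[-B,B]$ for all $i\in I$.

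\begin{definition}
An additive subgroup $\Gamma\subseteq\A^d$ is \emph{tame} if, for every system $G$ with weights in $\Gamma$ and for all $I$ and $B$, only finitely many paths of $G$ are both $I$-reduced and $(I,B)$-narrow. The maximal length of these paths is denoted by $h(G,I,B)$.
\end{definition}

These paths form a decidable prefix-closed set. Hence, over a tame group, $h(G,I,B)$ can be computed by listing them by increasing length.

\begin{proposition}\label{prop:one}
The group $\Z^{d-1}\times\A$ is tame, with $h(G,I,B)<|Q|(2B+1)^{d-1}$.
\end{proposition}
\begin{proof}
An $(I,B)$-narrow path of length at least $|Q|(2B+1)^{d-1}$ has two prefixes with the same target and the same effect on $I\setminus\{d\}$. The cycle between them has a non-zero effect on at most one counter of $I$, so it is $I$-monotone.
\end{proof}

For two real counters we need the following lemma. It rests on the multiplicative independence of the units of two different quadratic fields. The \emph{upper density} of a set $J\subseteq\N$ is $\limsup_T|J\cap[0,T)|/T$.

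\begin{lemma}\label{lem:quad}
Let $K_1\ne K_2$ be real quadratic fields. Let $(x_n,y_n)_{n\in\N}$ be a bounded sequence in $K_1\times K_2$ whose steps $(x_{n+1}-x_n,y_{n+1}-y_n)$ take finitely many values. For every colouring of $\N$ with finitely many colours, there are $m\ne n$ of the same colour with $x_m\le x_n$ and $y_m\le y_n$.
\end{lemma}
\begin{proof}
Suppose not. After a translation and a multiplication by a positive integer, all $x_n$ and $y_n$ are algebraic integers. Write $\bar z$ for the Galois conjugate of $z$. Choose an integer $c\ge1$ that bounds the number of colours, all $|x_n|$ and $|y_n|$, and the absolute values of the conjugates of the components of the steps.

Let $m,n<N$ be distinct and of the same colour. Then $u=x_m-x_n$ and $v=y_n-y_m$ are non-zero and have the same sign. The norm of a non-zero algebraic integer has absolute value at least $1$, so
\begin{equation}\label{eq:sep}
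|\bar u|,|\bar v|\le cN\qquad\text{and}\qquad |u|,|v|\ge \frac1{cN}.
\end{equation}

Fix units $\lambda>1$ and $\kappa>1$ of the rings of integers of $K_1$ and $K_2$, and put $N_i=\lceil\lambda^i\rceil$. For each $i$, some colour occurs at least $N_i/c$ times below $N_i$. So there is a colour for which this holds for all $i$ in a set $J_0$ of positive upper density. We may assume that $N_i\ge4c$ for all $i\in J_0$. From now on we only consider indices $n$ of this colour. The function
\[
\varphi(x)=\sup\bigl(\{-c\}\cup\{y_n\mid x_n\ge x\}\bigr)
\]
is non-increasing and satisfies $\varphi(x_n)=y_n$.

Let $i\in J_0$. Consecutive points among the $x_n$ with $n<N_i$ delimit at least $N_i/c-1$ disjoint open intervals. For such an interval $(a,b)$, put $u=b-a$ and $v=\varphi(a)-\varphi(b)$, and call it \emph{short} if $u+v\le16c^2/N_i$. The numbers $u+v$ sum to at most $4c$, so at most $N_i/(4c)$ intervals are not short. Hence at least $N_i/(2c)$ are short. By \eqref{eq:sep}, their union $X_i\subseteq[-c,c]$ has measure at least $1/(2c^2)$. Put $X_i=\emptyset$ for $i\notin J_0$.

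The functions $f_T=\frac1T\sum_{i<T}\mathbf 1_{X_i}$ are bounded by $\mathbf 1_{[-c,c]}$ and satisfy $\limsup_T\int f_T>0$. By the reverse Fatou lemma, $\limsup_Tf_T$ is positive on a set of positive measure. A monotone function has a finite derivative almost everywhere. So there is a point $x^*$ at which $\varphi$ is differentiable and for which $J=\{i\mid x^*\in X_i\}$ has positive upper density. For $i\in J$, let $u_i,v_i$ be the numbers attached to the short interval that contains $x^*$. Since these intervals shrink to $x^*$, the ratio $v_i/u_i$ converges to $-\varphi'(x^*)$ along $J$.

Put $\omega=\log\lambda/\log\kappa$ and $j=\floor{i\omega}$, so that $\lambda^i=\kappa^j\kappa^{\{i\omega\}}$, where $\{\cdot\}$ is the fractional part. The positive algebraic integers $\lambda^iu_i$ and $\kappa^jv_i$ are at most $16c^2$. By \eqref{eq:sep}, their conjugates have absolute values at most $2c$ and $2c\kappa$ respectively. They therefore range over finite sets, and
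\[
\frac{v_i}{u_i}=r_i\,\kappa^{\{i\omega\}},\qquad\text{where } r_i=\frac{\kappa^jv_i}{\lambda^iu_i}
\]
takes finitely many positive values. As the left-hand side converges, the sequence $(\{i\omega\})_{i\in J}$ has finitely many limit points.

Now $\omega$ is irrational. Otherwise a positive power of $\lambda$ would be a unit greater than $1$ in $K_1\cap K_2=\Q$. By Weyl's theorem the sequence $(\{i\omega\})_{i\in\N}$ is equidistributed, so $J$ has density zero. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:two}
If $K_1\ne K_2$ are real quadratic fields, then $\Z^{d-2}\times K_1\times K_2$ is tame.
\end{proposition}
\begin{proof}
Otherwise K\"onig's lemma gives an infinite path whose prefixes are all $I$-reduced and $(I,B)$-narrow. Colour $n\in\N$ by the target of the prefix of length $n$ and by its effect on $I\setminus\{d-1,d\}$. There are finitely many colours. If $I$ misses $d-1$ or $d$, any two positions of the same colour delimit an $I$-monotone cycle. If $I$ contains both, Lemma~\ref{lem:quad} provides two such positions. In both cases the path is not $I$-reduced.
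\end{proof}

\section{Large Counters}\label{sec:large}

In this section we adapt Rackoff's induction~\cite{Rackoff} to tame groups. The statement has the form of the extraction arguments used in~\cite{LS}, except that a bound on a counter is replaced by a finite set of displacements. This set does not depend on the initial counter values.

\begin{lemma}\label{lem:extract}
Given a system $G$ with weights in a tame group, a set $I$ of counters and $C\in\N$, one can compute $L\in\N$ and a finite set $F\subseteq\A$ containing $0$ with the following property. For every $\vec x\in\R^d$ and every path $\pi$ that is $I$-enabled at $\vec x$, at least one of the following holds:
\begin{enumerate}
\item[(a)] $\Delta_i(\pi)\subseteq F$ for some $i\in I$;
\item[(b)] some path $\tau$ of length at most $L$, with the same source as $\pi$, is $I$-enabled at $\vec x$ and satisfies $\vec x[i]+\delta(\tau)[i]\ge C$ for all $i\in I$.
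\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $|I|$. If $I=\emptyset$, the empty path satisfies (b). Otherwise, by taking a maximum and a union, let $L'$ and $F'$ be suitable for all the sets $I\setminus\{i\}$ with $i\in I$.

Let $W\in\N$ bound the norms of the weights. Put $B=C+L'W+1$ and $h=h(G,I,B)$. Let $\Lambda$ be the set of all numbers $\delta(\sigma)[i]$ where $i\in I$ and $\sigma$ has length at most $h+1$. Let $\varepsilon$ be the least positive element of $\Lambda\cup\{1\}$, and put $m=\lceil B/\varepsilon\rceil$. Let $F_0$ be the set of numbers at least $-B$ that are the sum of one element of $\Lambda$ and of zero or more negative elements of $\Lambda$. It is finite, computable, and contains $0$. We claim that
\[
L=L'+(h+1)m\qquad\text{and}\qquad F=F_0+F'
\]
are suitable. In the rest of the proof, vectors are compared on $I$ only.

Let $\pi_j$ be the prefix of $\pi$ of length $j$. A \emph{shortcut} consists of an index $j$, a path $\sigma$ and a counter $i_0\in I$ such that:
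\begin{itemize}
\item $\Delta_i(\pi_j)\subseteq F_0$ for all $i\in I$;
\item $\sigma$ has the same source and target as $\pi_j$, has length at most $(h+1)m$, and is $I$-enabled at $\vec x$;
\item $\delta(\sigma)\ge\delta(\pi_j)$ and $\vec x[i_0]+\delta(\sigma)[i_0]\ge B$.
\end{itemize}

Assume first that there is a shortcut, and write $\pi=\pi_j\pi'$. The path $\pi'$ is $I$-enabled at $\vec x+\delta(\sigma)$, and we apply the induction hypothesis to it with $I\setminus\{i_0\}$. If $\Delta_i(\pi')\subseteq F'$ for some $i\in I\setminus\{i_0\}$, then $\Delta_i(\pi)\subseteq F$. Otherwise we get a path $\tau'$ of length at most $L'$. Counter $i_0$ stays above $B-L'W>C$ along $\tau'$, so $\sigma\tau'$ satisfies (b).

Assume now that there is no shortcut. Then $\vec x[i]<B$ for all $i\in I$, as otherwise $j=0$ gives a shortcut. We prove by induction on $j$ that $\Delta_i(\pi_j)\subseteq F_0$ for all $i\in I$, and that there is a path $\sigma_j$ such that:
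\begin{itemize}
\item $\sigma_j$ is $I$-reduced and has the same source and target as $\pi_j$;
\item starting from $\vec x$, the counters of $I$ stay in $[0,B)$ along $\sigma_j$;
\item for each $i\in I$, the number $\delta(\pi_j)[i]-\delta(\sigma_j)[i]$ is a sum of zero or more negative elements of $\Lambda$.
\end{itemize}
For $j=0$ take the empty path. For the inductive step, note that $\sigma_j$ is $(I,B)$-narrow, so its length is at most $h$. Let $\pi_{j+1}=\pi_je$ and $\sigma'=\sigma_je$. The third property is inherited by $\pi_{j+1}$ and $\sigma'$. Hence $\delta(\sigma')\ge\delta(\pi_{j+1})$, and $\sigma'$ is $I$-enabled at $\vec x$. As $\delta(\pi_{j+1})[i]\ge-\vec x[i]>-B$, it also gives $\delta(\pi_{j+1})[i]\in F_0$ for all $i\in I$. Since $\sigma'$ is not part of a shortcut, the counters of $I$ are below $B$ at its end.

If $\sigma'$ is $I$-reduced, take $\sigma_{j+1}=\sigma'$. Otherwise $\sigma'=\sigma''\gamma$, where $\gamma$ is a non-empty $I$-monotone cycle and $\sigma''$ is a prefix of $\sigma_j$. Suppose that $\delta(\gamma)[i_0]>0$ for some $i_0\in I$. Then $\delta(\gamma)\ge\vec0$ and $\delta(\gamma)[i_0]\ge\varepsilon$, so $j+1$, $\sigma''\gamma^m$ and $i_0$ form a shortcut, which is excluded. Therefore $\delta(\gamma)\le\vec0$, and $\sigma_{j+1}=\sigma''$ has the three properties.

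At the end of $\pi$ we obtain $\Delta_i(\pi)\subseteq F_0\subseteq F$ for all $i\in I$, so (a) holds.
\end{proof}

\section{Balanced Flows}\label{sec:flows}

This section provides three lemmas that turn solutions of linear constraints into paths. They hold for arbitrary algebraic weights.

\medskip

A \emph{flow} from $p$ to $q$ in a system $G=(Q,E,\delta)$ is a vector $\mu\in\N^E$ such that, at each state $r$, the outgoing total minus the incoming total equals $[r=p]-[r=q]$. Its effect is $\delta(\mu)=\sum_e\mu[e]\delta(e)$. The Parikh image of a path is a flow, and a flow from $p$ to $p$ is a sum of Parikh images of simple cycles. Given an integer $\rho\geq 1$, a vector $\mu$ of natural numbers is \emph{$\rho$-balanced} if $\max\mu\le\rho\min\mu$. Conditions on $\min\mu$ and $\max\mu$ are void when $\mu$ has no component. The lemmas below are trivial in that case, which we ignore in their proofs.

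\subsection{From flows to paths}

We use the Steinitz lemma in the following form~\cite{GS}: vectors of $\R^d$ of norm at most $M$ that sum to zero can be ordered so that all partial sums have norm at most $dM$. It was applied to Petri net runs in~\cite{Leroux19}.

\begin{lemma}\label{lem:schedule}
Given a strongly connected system $G$ and $\rho\ge1$, one can compute $C\in\N$ such that every $\rho$-balanced flow $\mu$ from a state $p$ to a state $q$ with $\min\mu\ge C$ is the Parikh image of a path $\pi$ from $p$ to $q$ with the following property. If $\vec x[i]\ge C$ and $\vec x[i]+\delta(\mu)[i]\ge C$, then $\pi$ is $\{i\}$-enabled at $\vec x$.
\end{lemma}
\begin{proof}
Let $W\in\N$ bound the norms of the weights, and put
\[
t=(|E|+1)|Q|,\qquad \ell=t+2\rho t|E||Q|,\qquad C=(2d+2)\ell W+t+1.
\]
Choose a cycle $\theta$ on $p$ of length at most $t$ that contains every edge, and a simple path $\sigma$ from $p$ to $q$. Let $m=\floor{(\min\mu-1)/t}$. Then $m\ge1$ and $\min\mu\le2mt$.

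The vector $\mu-\parikh\sigma-m\parikh\theta$ is a flow from $p$ to $p$. It is thus a sum of at most $|E|\max\mu\le2\rho t|E|m$ simple cycles. Distribute these cycles evenly among $m$ copies of $\theta$, and insert each of them at an occurrence of one of its states. We obtain $m$ cycles on $p$, each of length at most $\ell$. Let $\vec v_1,\dots,\vec v_m$ be their effects, and let $\vec v$ be the sum of these. By the Steinitz lemma applied to the vectors $\vec v_k-\vec v/m$, we can order the cycles so that
\[
|\vec v_1+\dots+\vec v_k-(k/m)\vec v|\le2d\ell W\qquad\text{for all }k.
\]
Let $\pi$ be their concatenation followed by $\sigma$. The effect of any prefix of $\pi$ is within $\ell W$ of one of these partial sums, and $|\vec v-\delta(\mu)|\le\ell W$. So this effect is within $C$ of the segment joining $\vec0$ and $\delta(\mu)$, which proves the lemma.
\end{proof}

For $S\subseteq E$, let $V(S)$ be the $\Q$-vector space spanned by the effects of the cycles that only use edges of $S$. It is spanned by the effects of the simple ones. The next lemma is a local form of the argument by which the rank decreases in~\cite{LS}.

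\begin{lemma}\label{lem:raise}
Given a strongly connected system $G$ and $N\in\N$, one can compute $N'\in\N$ with the following property. Let $\mu$ be a flow from $p$ to $q$, and let $S=\{e\mid\mu[e]>N'\}$. If $V(S)=V(E)$, then there is a flow $\mu'$ from $p$ to $q$ with $\delta(\mu')=\delta(\mu)$ and $\min\mu'\ge N$.
\end{lemma}
\begin{proof}
Let $\theta$ be a cycle that contains every edge. For each $S$ with $V(S)=V(E)$, compute an integer $a\ge1$ and integers $a_\gamma$, indexed by the simple cycles $\gamma$ within $S$, such that $a\delta(\theta)=\sum_\gamma a_\gamma\delta(\gamma)$. The integer vector $\nu_S=a\parikh\theta-\sum_\gamma a_\gamma\parikh\gamma$ has effect zero, has equal incoming and outgoing totals at each state, and is at least $1$ outside $S$. Let $M$ bound the norms of all the $\nu_S$. Then $N'=N(M+1)$ and $\mu'=\mu+N\nu_S$ are suitable.
\end{proof}

\subsection{Integer points of irrational polyhedra}

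The recession cone of an irrational polyhedron may contain no non-zero rational vector. We approximate its vectors instead, and we treat the constraints that leave no room for approximation by induction on the dimension. It will be important that $\rho$ does not depend on $\vec c$ in the following lemma.

\begin{lemma}\label{lem:balance}
Given a matrix $A\in\A^{m\times r}$, one can compute $\rho\ge1$, and then for each $\vec c\in\A^m$ one can compute $N\in\N$, with the following property. If $A\mu\ge\vec c$ has a solution $\mu\in\N^r$ with $\min\mu\ge N$, then it has $\rho$-balanced solutions in $\N^r$ with arbitrarily large minimum.
\end{lemma}
\begin{proof}
We may assume that the inequalities $\mu\ge\vec0$ are among the rows. Let $U\subseteq\R^r$ be a subspace spanned by rational vectors. We prove, by induction on $\dim U$, the variant of the lemma in which the given solution is required to lie in $\vec b+U$, for a given $\vec b\in\Z^r$. The number $\rho$ will depend on $A$ and $U$ only, whereas $N$ may also depend on $\vec c$ and $\vec b$. The lemma is the case $U=\R^r$.

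Consider the convex cone $R=\{\vec h\in U\mid A\vec h\ge\vec0\}$, whose vectors are non-negative. Suppose that it contains no vector with all components positive, as is the case when $U=\{\vec0\}$. Then some component vanishes on all of $R$. This component is bounded on the polyhedron $\{\mu\in\vec b+U\mid A\mu\ge\vec c\}$, which is empty or has recession cone $R$. Take $\rho=1$, and compute by linear programming an $N$ above the bound. The statement is then vacuous.

Otherwise, compute $\vec h\in R\cap\A^r$ with all components positive. Call a row $A_l$ \emph{active} if it does not vanish on $U$. For such a row, let $U_l$ be the span of the rational vectors of $U\cap\ker A_l$, so that $\dim U_l<\dim U$. The integer points $\mu\in\vec b+U$ with $A_l\mu=\vec c[l]$, if there are any, all lie in one translate $\vec b_l+U_l$ with $\vec b_l\in\Z^r$. Both $U_l$ and $\vec b_l$ are computed by expanding the coefficients in a $\Q$-basis and solving linear equations over the integers. Let $\rho$ be at least $2\max\vec h/\min\vec h$ and at least the numbers given by induction for the spaces $U_l$. Let $N$ be at least the thresholds given by induction for the translates $\vec b_l+U_l$.

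Let $\mu\in\vec b+U$ be an integer solution with $\min\mu\ge N$. If $A_l\mu=\vec c[l]$ for some active row, the induction hypothesis applies. Otherwise $\mu$ satisfies all the active rows strictly. Apply Dirichlet's simultaneous approximation theorem to the coordinates of $\vec h$ in a basis of $U$ made of integer vectors. It gives integers $n_k\to\infty$ and vectors $\vec z_k\in U\cap\Z^r$ with $\vec z_k-n_k\vec h\to\vec0$. For an active row and for large $k$,
\[
A_l(\mu+\vec z_k)\ge A_l\mu+A_l(\vec z_k-n_k\vec h)>\vec c[l].
\]
The other rows are unaffected by $\vec z_k$. So $\mu+\vec z_k$ is a solution for large $k$. It stays at bounded distance from $n_k\vec h$, hence it is eventually $\rho$-balanced and its minimum tends to infinity.
\end{proof}

\section{The Decomposition}\label{sec:dec}

In this section we decide reachability over tame groups. We fix an instance $(G,p,q,\vec s,P)$ with weights in a tame group. Let $D$ be the dimension of the $\Q$-vector space spanned by the weights of $G$.

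\subsection{Chains}

A \emph{chain} is a sequence $\xi=G_0a_1G_1\dots a_kG_k$. Each \emph{component} $G_j=(Q_j,E_j,\delta)$ is a strongly connected system with an entry state $p_j$ and an exit state $q_j$, and each $a_j$ is an edge from $q_{j-1}$ to $p_j$. All weights are among those of $G$. A \emph{path of $\xi$} has the form $\pi=\pi_0a_1\pi_1\dots a_k\pi_k$, where $\pi_j$ goes from $p_j$ to $q_j$ in $G_j$. It is \emph{full} if each $\pi_j$ visits every state of $G_j$. It is a \emph{run} if it is enabled at $\vec s$ and $\vec s+\delta(\pi)\in P$.

Let $H$ be a system with two states $p',q'$. A \emph{slice} of $H$ from $p'$ to $q'$ is a chain with first entry $p'$ and last exit $q'$, whose components are pairwise disjoint induced subgraphs of $H$ linked by edges of $H$. There are finitely many slices. Every path of $H$ from $p'$ to $q'$ is a full path of one of them: take the strongly connected components of the subgraph induced by the visited states.

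The \emph{rank} of $\xi$ is the vector $(n_D,\dots,n_0)$, where $n_i$ is the number of components $G_j$ with $\dim V(E_j)=i$. Ranks are ordered lexicographically.

A counter is \emph{rigid} in $G_j$ if all cycles of $G_j$ have effect zero on it. Let $I_j$ be the set of the other counters. As $G_j$ is strongly connected, the effect of a path on a rigid counter only depends on its source and target.

\subsection{Accepting chains}

Let $\xi$ be a chain. We consider unknowns $\mu=(\mu_0,\dots,\mu_k)$ with $\mu_j\in\N^{E_j}$, and the affine functions of $\mu$ defined by
\[
\vec x_0=\vec s,\qquad \vec y_j=\vec x_j+\delta(\mu_j),\qquad \vec x_{j+1}=\vec y_j+\delta(a_{j+1}).
\]
Given vectors $\alpha_j,\beta_j\in\A^d$, we form the constraints
\begin{equation}\label{eq:char}
\mu_j\text{ is a flow from $p_j$ to $q_j$},\quad \vec x_j\ge\alpha_j,\quad \vec y_j\ge\beta_j\quad(0\le j\le k),\qquad \vec y_k\in P.
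\end{equation}
They can be written $A\mu\ge\vec c$, where the matrix $A$ does not depend on the $\alpha_j$ and $\beta_j$. We compute the following data, in this order.

\begin{enumerate}
\item The number $\rho$ given by Lemma~\ref{lem:balance} for $A$.
\item A number $C$ that satisfies Lemma~\ref{lem:schedule} for every $G_j$ with the ratio $2\rho$.
\item A number $L$ and a finite set $F$ that satisfy Lemma~\ref{lem:extract}, for every $j$, with the parameters $I_j$ and $C$, both for $G_j$ and for its reverse.
\end{enumerate}
A \emph{frame} is a family $w=(u_j,v_j)_{0\le j\le k}$, where $u_j$ and $v_j$ are paths of $G_j$ of length at most $L$, $u_j$ starts at $p_j$, and $v_j$ ends at $q_j$. We attach to $w$ the following conditions, for every $j$:
\begin{itemize}
\item[(i)] for each rigid counter $i$ of $G_j$, every path of $G_j$ from $p_j$ is $\{i\}$-enabled at $\vec x_j$, and $\vec y_j[i]\ge0$;
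\item[(ii)] $u_j$ is $I_j$-enabled at $\vec x_j$, and $\vec x_j+\delta(u_j)$ is at least $C$ on $I_j$;
\item[(iii)] $v_j$ is $I_j$-enabled at $\vec y_j-\delta(v_j)$, and this vector is at least $C$ on $I_j$.
\end{itemize}
Together they amount to one computable lower bound on each component of each $\vec x_j$ and $\vec y_j$. Let $\Sigma_w$ be the constraints \eqref{eq:char} with these lower bounds. There are finitely many frames, so we can also compute:
\begin{enumerate}
\setcounter{enumi}{3}
\item A threshold $N$ that satisfies Lemma~\ref{lem:balance} for every $\Sigma_w$.
\item For each $j$, the number $N'_j$ given by Lemma~\ref{lem:raise} for $G_j$ and $N$.
\end{enumerate}

\begin{definition}
The chain $\xi$ is \emph{accepting} if, for some frame $w$, the constraints $\Sigma_w$ have an integer solution $\mu$ with $\min\mu\ge N$.
\end{definition}

This property is decidable. Indeed, Khachiyan and Porkolab~\cite{KP} decide in elementary time whether a convex semialgebraic set, and in particular a polyhedron with algebraic coefficients, contains an integer point.

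\begin{lemma}\label{lem:sound}
Every accepting chain has a run.
\end{lemma}
\proof
By Lemma~\ref{lem:balance}, some $\Sigma_w$ has a $\rho$-balanced integer solution $\mu$ with $\min\mu\ge\max(4L,2C)$. The vector $\nu_j=\mu_j-\parikh{u_j}-\parikh{v_j}$ is a flow from the target of $u_j$ to the source of $v_j$. Its components are at least $\min\mu-2L\ge\frac12\min\mu\ge C$, so it is $2\rho$-balanced. By Lemma~\ref{lem:schedule} and by (ii) and (iii), it is the Parikh image of a path $\sigma_j$ that is $I_j$-enabled at $\vec x_j+\delta(u_j)$. Hence $\pi_j=u_j\sigma_jv_j$ is $I_j$-enabled at $\vec x_j$. By (i) it is enabled at $\vec x_j$ on the rigid counters as well. It leads from $\vec x_j$ to $\vec y_j$, so $\pi_0a_1\pi_1\dots a_k\pi_k$ is a run.
\endproof

\subsection{The algorithm}

We \emph{unfold} a component $G_j$ in two ways. In both, the new edges keep the weights of the edges they copy.
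\begin{itemize}
\item Choose $i\in I_j$. The system $H$ has state set $Q_j\times(F-F)$. Each edge $e$ from $r$ to $r'$ gives an edge from $(r,z)$ to $(r',z+\delta(e)[i])$, whenever both are states.
\item Choose $S\subseteq E_j$ with $V(S)\ne V(E_j)$. The system $H$ has state set $Q_j\times\{0,\dots,N'_j|E_j|\}$. Copies of the edges of $S$ preserve the second coordinate, and copies of the other edges increment it.
\end{itemize}
A \emph{refinement} of $\xi$ is obtained by replacing one component $G_j$ by a slice of such a system $H$ from $(p_j,0)$ to a state of the form $(q_j,z)$. There are finitely many refinements, and they are computable. A run of a refinement projects onto a run of $\xi$.

Refinements have a smaller rank. Indeed, in the first case the effects of the cycles of $H$ lie in $\{\vec v\in V(E_j)\mid\vec v[i]=0\}$, and in the second case they lie in $V(S)$. Both are proper subspaces of $V(E_j)$.

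\begin{lemma}\label{lem:complete}
If $\xi$ has a full run, then $\xi$ is accepting or some refinement of $\xi$ has a full run.
\end{lemma}
\begin{proof}
Let $\pi_0a_1\pi_1\dots a_k\pi_k$ be a full run, and let $\mu_j=\parikh{\pi_j}$. Then $\vec x_j$ and $\vec y_j$ are the counter values before and after $\pi_j$. If some $\pi_j$ lifts to a path from $(p_j,0)$ in an unfolding $H$ of $G_j$, then this lift is a full path of a slice of $H$, and we are done. Assume that this never happens.

We apply Lemma~\ref{lem:extract} to $\pi_j$ at $\vec x_j$, and to the reverse of $\pi_j$ at $\vec y_j$. In either application, case (a) gives $\Delta_i(\pi_j)\subseteq F-F$ for some $i\in I_j$, so $\pi_j$ lifts to an unfolding of the first kind. Hence case (b) holds in both, and provides paths $u_j$ and $v_j$ that satisfy (ii) and (iii). Condition (i) holds because $\pi_j$ visits every state of $G_j$. So $\mu$ is a solution of $\Sigma_w$ for the frame $w=(u_j,v_j)_j$.

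Let $S_j=\{e\in E_j\mid\mu_j[e]>N'_j\}$. The path $\pi_j$ uses edges outside $S_j$ at most $N'_j|E_j|$ times. If $V(S_j)\ne V(E_j)$, it lifts to an unfolding of the second kind. Hence $V(S_j)=V(E_j)$ for all $j$. By Lemma~\ref{lem:raise}, each $\mu_j$ can be replaced by a flow with the same endpoints, the same effect, and minimum at least $N$. This changes none of the vectors $\vec x_j$ and $\vec y_j$. So $\xi$ is accepting.
\end{proof}

Consider the forest whose roots are the slices of $G$ from $p$ to $q$, and in which the children of a chain are its refinements. It is finitely branching and ranks decrease along its branches, so it is finite and computable. If one of its chains is accepting, the instance has a run by Lemma~\ref{lem:sound}. Conversely, a run of the instance is a full run of some root, and repeated use of Lemma~\ref{lem:complete} leads to an accepting chain. This gives the main positive result.

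\begin{theorem}\label{thm:tame}
The reachability problem is decidable for systems with weights in a tame group.
\end{theorem}

\begin{corollary}\label{cor:one}
The reachability problem for systems with at most one real counter is decidable and Ackermann-complete.
\end{corollary}
\begin{proof}
Decidability follows from Proposition~\ref{prop:one}. Hardness already holds without real counters~\cite{CO,Leroux21}.

For the upper bound, Proposition~\ref{prop:one} bounds $h(G,I,B)$ explicitly. The constructions of Lemmas~\ref{lem:extract} and~\ref{lem:balance} are then recursions of depth at most $d$ and $r$ with elementary steps, and all other constructions are elementary. So a primitive recursive function $g$ bounds the time needed to test a chain and to list its refinements. For a suitable $n$ that is elementary in the size of the instance, the ranks along a branch form a lexicographically decreasing sequence in $\N^{D+1}$ whose $i$-th term has entries at most $g^i(n)$. By the length function theorem~\cite{Schmitz14}, used as in~\cite{LS}, the length of such a sequence is at most $F_\omega(f(n+D))$, where $F_\omega$ is the Ackermann function and $f$ is primitive recursive. The forest is explored in time primitive recursive in this bound, so the problem is in the class Ackermann~\cite{Schmitz16}.
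\end{proof}

\section{Two Counters over the Same Field}\label{sec:undec}

In this section we fix a real quadratic field $K$ and prove undecidability for two real counters with weights in $K$. Ordinary counters can compute a polynomial from below. The two real counters will supply a matching bound from the other side.

\subsection{A deterministic walk}

Pell's equation provides an integer $t\ge2$ with $K=\Q(\sqrt{t^2-1})$. Put $\lambda=t+\sqrt{t^2-1}$ and $\theta=1/\lambda=2t-\lambda$. Define natural numbers $X_k,Y_k$ by $\lambda^k=X_k+Y_k\sqrt{t^2-1}$. Then $(X_0,Y_0)=(1,0)$ and
\begin{equation}\label{eq:pell}
X_{k+1}=tX_k+(t^2-1)Y_k,\qquad Y_{k+1}=X_k+tY_k.
\end{equation}
From $Y_k=(\lambda^k-\theta^k)/(\lambda-\theta)$ we get $Y_{k+1}=\lambda Y_k+\theta^k$ and $Y_{k+2}=2tY_{k+1}-Y_k$. In particular $Y_k\equiv k\pmod2$.

Let $\beta=1+\theta$, an irrational number of $K$ between $1$ and $2$. Let $S(n)$ be the number of odd terms minus the number of even terms among $\floor\beta,\floor{2\beta},\dots,\floor{n\beta}$. Such sums are studied in~\cite{ORS,BR,BF}, and the case $t=3$ of the following lemma is essentially~\cite[Theorem 5]{BF}. We include a proof for all $t$.

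\begin{lemma}\label{lem:walk}
For all $n,k\in\N$ we have $S(n)\ge0$ and $S(Y_k)=k$, and $S(n)\ge k$ implies $n\ge Y_k$.
\end{lemma}
\begin{proof}
Put $\beta'=1+\lambda$. Since $1/\beta+1/\beta'=1$, Beatty's theorem shows that the sequences $\floor{m\beta}$ and $\floor{m\beta'}$, for $m\ge1$, partition the positive integers. Since $\beta+\beta'=2t+2$, the numbers $\floor{m\beta}$ and $\floor{m\beta'}$ have opposite parities. The integers from $1$ to $\floor{n\beta}=n+\floor{n\theta}$ are the first $n$ terms of the first sequence together with the first $\floor{n\theta}$ terms of the second. Counting odd minus even integers among them gives
\[
S(n)=S(\floor{n\theta})+\bigl((n+\floor{n\theta})\bmod2\bigr).
\]
By induction, $S(n)\ge0$.

As $\theta Y_{k+1}=Y_k+\theta^{k+1}$, we have $\floor{\theta Y_{k+1}}=Y_k$. The sum $Y_{k+1}+Y_k$ is odd, so $S(Y_{k+1})=S(Y_k)+1$, and $S(Y_k)=k$ follows.

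The last claim is clear for $k\le1$. If $k\ge1$ and $S(n)\ge k+1$, then $S(\floor{n\theta})\ge k$. By induction $n\ge\lambda Y_k=Y_{k+1}-\theta^k$, and so $n\ge Y_{k+1}$.
\end{proof}

\subsection{The reduction}

We reduce from Hilbert's tenth problem: it is undecidable whether a polynomial $f\in\Z[z_1,\dots,z_r]$ has a zero in $\N^r$~\cite{Mat}. We use the \emph{weak computers} of Rabin and Hack~\cite{Hack}. For every polynomial $R$ with coefficients in $\N$, one can construct an ordinary VASS with input counters and an output counter $w$, such that the following holds. When it starts with $\vec z$ in the input counters and zero elsewhere, the greatest value of $w$ reachable in its final state is $R(\vec z)$. The idea of subtracting $f^2$ from a dominating polynomial also comes from that line of work.

Given $f$, choose an odd integer $\ell\ge2\deg f$. Expanding $(X_j+Y_j\sqrt{t^2-1})^\ell$ and using $X_j^2=1+(t^2-1)Y_j^2$, we obtain $Y_{\ell j}=T(Y_j)$, where
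\[
T(Y)=\sum_{i\text{ odd}}\binom{\ell}{i}\bigl(1+(t^2-1)Y^2\bigr)^{(\ell-i)/2}(t^2-1)^{(i-1)/2}\,Y^i .
\]
The polynomial $T$ has degree $\ell$ and coefficients in $\N$. Hence every monomial of degree at most $\ell$ has a coefficient at least $1$ in $T(1+z_0+\dots+z_r)$. Let $c\ge1$ be an integer that bounds the coefficients of $f^2$. Then
\[
R(z_0,\dots,z_r)=c\,T(1+z_0+\dots+z_r)-f(z_1,\dots,z_r)^2
\]
has coefficients in $\N$.

Our system has two real counters $u,v$, initially $0$ and $2$. Its ordinary counters are $g,a,b,a',b'$ and those of a weak computer for $R$, with inputs $z_0,\dots,z_r$ and output $w$. Initially $a=1$ and the other ordinary counters are zero. To \emph{test} $u\ge1$ means to subtract $1$ from $u$ and to add it back with the next edge. The system performs the following phases in order.
\begin{enumerate}
\item Repeat any number $n$ of times: add $(\beta,-\beta)$ or $(\beta-2,2-\beta)$ to $(u,v)$; then either test $u\ge1$ and increment $g$, or test $v\ge1$ and decrement $g$.
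\item Repeat any number $j$ of times the following \emph{round}. Subtract $\ell$ from $g$. Then apply, any number of times, the updates $(-1,0,t,1)$ and $(0,-1,t^2-1,t)$ to $(a,b,a',b')$. Then move any number of units from $a'$ to $a$ and from $b'$ to $b$.
\item Decrement $b$. Move any number of units from $b$ to the counters $z_0,\dots,z_r$. Run the weak computer to its final state.
\item Repeat any number $n'$ of times: subtract $c$ from $w$, and add $(-\beta,\beta)$ or $(2-\beta,\beta-2)$ to $(u,v)$.
\item Subtract $2$ from $v$ and enter the state $q$, where loops decrement the ordinary counters.
\end{enumerate}

\begin{lemma}\label{lem:red}
If $q$ is reachable, then $f$ has a zero in $\N^r$. If $f$ has a zero in $\N^r$, then $q$ is reachable with all counters equal to zero.
\end{lemma}
\begin{proof}
Outside the tests and before phase 5, we have $u+v=2$. After $m\ge1$ iterations of phase 1, $u$ is the unique number in $[0,2]$ congruent to $m\beta$ modulo $2$. It is irrational, and it exceeds $1$ exactly when $\floor{m\beta}$ is odd. So all choices within the iterations are forced, and $g=S(n)$ at the end of the phase. Since $S\ge0$, every value of $n$ is possible.

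Let $M$ be the matrix of the recurrence \eqref{eq:pell}. A round of phase 2 increases the vector $(a+a',b+b')$ by $(M-\mathrm{Id})\vec m$, where $\vec m$ is at most the value of $(a,b)$ at the start of the round. The matrix $M-\mathrm{Id}$ is non-negative. So after $j$ rounds $(a+a',b+b')\le(X_j,Y_j)$, and $(a,b)=(X_j,Y_j)$ is obtained by iterating all loops maximally.

Suppose that $q$ is reached. Phase 5 requires $u=0$, while $u\equiv(n-n')\beta\pmod2$ at that point. Hence $n'=n$. Phase 2 requires $S(n)\ge\ell j$, so $n\ge Y_{\ell j}=T(Y_j)$ by Lemma~\ref{lem:walk}. The input $\vec z$ of the weak computer satisfies $1+z_0+\dots+z_r\le Y_j$. Phase 4 subtracts $cn$ from $w$, and therefore
\[
cn\le R(\vec z)\le c\,T(Y_j)-f(z_1,\dots,z_r)^2\le cn-f(z_1,\dots,z_r)^2 .
\]
Thus $f(z_1,\dots,z_r)=0$.

Conversely, let $(z_1,\dots,z_r)$ be a zero of $f$. Choose $j$ and $z_0\in\N$ with $1+z_0+\dots+z_r=Y_j$, and take $n=Y_{\ell j}$. Phase 1 ends with $g=\ell j$, so phase 2 can produce $b=Y_j$. Phase 3 can produce $w=R(\vec z)=cn$. Phase 4 then undoes the $n$ moves of $(u,v)$ in reverse order, and phase 5 empties all counters.
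\end{proof}

The real weights of this system lie in $K$. Together with Proposition~\ref{prop:two} and Theorem~\ref{thm:tame}, Lemma~\ref{lem:red} yields the classification.

\begin{theorem}\label{thm:two}
Let $K_1$ and $K_2$ be real quadratic fields. Consider the systems with any number of ordinary counters, one counter with weights in $K_1$, and one counter with weights in $K_2$. If $K_1\ne K_2$, their reachability problem is decidable. If $K_1=K_2$, both control-state reachability and the reachability of a given configuration are undecidable.
\end{theorem}

\begin{remark}
The counter $v$ only serves to express upper bounds on $u$. So Corollary~\ref{cor:one} fails if the single real counter is given a capacity, although capacities on ordinary counters are harmless.
\end{remark}

\section{Conclusion}

For VASSs with real algebraic weights, reachability is decidable with one real counter and undecidable with two. One real counter does not raise the complexity above Ackermann. For two counters over quadratic fields, the problem is decidable exactly when the fields differ.

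\smallskip

Some questions remain. The proof of Lemma~\ref{lem:quad} gives no explicit bound on $h(G,I,B)$, so we have no complexity upper bound in the decidable case of Theorem~\ref{thm:two}. We have not settled the case of three or more counters over pairwise different quadratic fields. Nor have we settled the case of two counters over a field with no quadratic subfield, such as $\Q(\sqrt[3]2)$, where the Pell numbers of Section~\ref{sec:undec} are not available.

\end{document}
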